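\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{titlesec}
\titleformat*{\section}{\normalsize \bfseries}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{Best polynomial approximation on an arbitrary continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Jackson and Bernstein inequalities, with absolute constants, on every planar continuum with connected complement. For $\alpha>1$ they show that a function can be approximated by polynomials at the rate $n^{-\alpha}$ if and only if it is the Faber transform of a function of smoothness $\alpha$ in the unit disc. For $\alpha\le 1$ this criterion fails on a rectifiable Jordan domain, and we give descriptions that replace it. We also find the exact order of best approximation of a piecewise analytic function with one singular point on an arbitrary Jordan arc.
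\end{abstract}

\section{Introduction and main results}

Let $K\subset\C$ be a continuum that contains more than one point and has connected complement $\Omega:=\overline{\C}\setminus K$. We assume nothing else about $K$. Let $A(K)$ consist of the functions continuous on $K$ and analytic in its interior, and let $\Pn_n$ be the set of polynomials of degree at most $n$. We write $\|\cdot\|_S$ for the supremum norm on a set $S$, and
$$
E_n(f,S):=\inf_{p\in\Pn_n}\|f-p\|_S .
$$

In the unit disc $\D$ the decay of these numbers is described by the theorems of Jackson, Bernstein and Zygmund. If $\alpha>0$, then an analytic function $\varphi$ satisfies $E_n(\varphi,\D)=O(n^{-\alpha})$ exactly when it belongs to the H\"older--Zygmund class $\Lambda_\alpha$, that is, when
$$
\sup_{w\in\D}\,(1-|w|)^{r-\alpha}|\varphi^{(r)}(w)|<\infty
$$
for one, and then for every, integer $r>\alpha$.

A basic problem of constructive function theory is to find what replaces this statement on $K$. The same problem lies behind the study of ``near-best'' approximation. E.B.~Saff and V.~Totik \cite{ST} for a segment, and L.~Kryvonos \cite{Kr} for a quasi-smooth arc, constructed polynomials that approximate a piecewise analytic function within a constant times $E_n$ and converge much faster at its points of analyticity. The construction in \cite{Kr} starts from a two-sided estimate of $E_n$, whose proof depends on the geometry of the arc.

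There are two classical approaches to the problem. The first uses the polynomial kernels of V.K.~Dzyadyk. In the work of V.I.~Belyi, V.V.~Andrievskii and others it led to matching direct and inverse theorems for quasiconformal arcs, quasidiscs and some wider geometric classes of continua (see \cite{ABD}, \cite{APV}).

The second approach uses Faber series. Let $\Phi$ map $\Omega$ conformally onto $\{|w|>1\}$, with $\Phi(\infty)=\infty$, $\Phi'(\infty)>0$, and let $\Psi:=\Phi^{-1}$. The Faber polynomials $\Phi_k$ are defined by
\begin{equation}\label{gen}
\frac{\Psi'(w)}{\Psi(w)-z}=\sum_{k=0}^{\infty}\frac{\Phi_k(z)}{w^{k+1}},\qquad z\in K,\ |w|>1 .
\end{equation}
The Faber transform of $\varphi(w)=\sum a_kw^k$ is $T\varphi:=\sum a_k\Phi_k$. This series converges uniformly on $K$ if $\varphi'$ is bounded in $\D$ (see Section 2). In the opposite direction, for $f\in A(K)$ we use the radial limits of $\Psi$ to set
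$$
\widehat f(w):=\sum_{k=0}^{\infty}a_kw^k,\qquad a_k:=\frac1{2\pi}\int_0^{2\pi}f(\Psi(e^{i\theta}))e^{-ik\theta}\,d\theta .
$$

If $T$ is bounded in the supremum norm, then estimates in the disc carry over to $K$. T.~K\H{o}vari and Ch.~Pommerenke \cite{KP}, \cite{Ko} worked in this way with convex sets and domains of bounded rotation. E.M.~Dyn'kin \cite{Dy} described the functions with $E_n(f,K)=O(n^{-\alpha})$ in terms of $\widehat f$ when $T$ is bounded. In general, however, Pommerenke \cite{Po} showed that $\|\Phi_k\|_K$ may grow like a power of $k$ along a subsequence, and D.~Gaier \cite{Ga} found a quasidisc for which $T$ is unbounded. To our knowledge, no description valid for all continua has been available.

Our main result is that, although $T$ itself may be unbounded, Jackson's inequality survives on every continuum.

\begin{theorem}\label{t1}
There is an absolute constant $C$ with the following property. For every $K$, every $\varphi$ analytic in $\D$ with bounded derivative, and every $n\ge1$,
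\begin{equation}\label{jack}
E_n(T\varphi,K)\le\frac Cn\,E_{n-1}(\varphi',\D).
\end{equation}
Conversely, every $p\in\Pn_n$ satisfies $p=T\widehat p$ and
\begin{equation}\label{bern}
\|\widehat p\,'\|_{\D}\le n\|p\|_K .
\end{equation}
\end{theorem}

Inequality \eqref{bern} is elementary, and the content of the theorem is \eqref{jack}. Together they show that, for rates better than $1/n$ on the power scale, approximation on any continuum is the same problem as approximation in the disc.

\begin{theorem}\label{t2}
Let $\alpha>1$ and $f\in A(K)$. Then $E_n(f,K)=O(n^{-\alpha})$ if and only if $f=T\varphi$ for some $\varphi\in\Lambda_\alpha$. In this case $\varphi=\widehat f$, and the quantities
$$
\sup_{n\ge1}n^\alpha E_n(f,K)\qquad\text{and}\qquad\sup_{n\ge1}n^\alpha E_n(\widehat f,\D)
$$
are comparable, with constants that depend only on $\alpha$.

If every function that is continuous on $\overline\C$ and analytic off $\partial K$ is constant, in particular if $\partial K$ is a rectifiable curve or arc, then
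$$
E_n(f,K)=O(n^{-\alpha})\quad\Longleftrightarrow\quad\widehat f\in\Lambda_\alpha .
$$
\end{theorem}

When $T$ is bounded, there is no restriction on $\alpha$. In general the restriction $\alpha>1$ is sharp.

\begin{theorem}\label{t3}
There is a closed Jordan domain $K$ with rectifiable boundary such that, for every $0<\alpha\le1$, some $f\in A(K)$ satisfies
$$
\widehat f\in\Lambda_\alpha\qquad\text{and}\qquad\limsup_{n\to\infty}n^\alpha E_n(f,K)=\infty .
$$
\end{theorem}

Slower rates therefore need another measure of smoothness. Let $g:=\log|\Phi|$ in $\Omega$ and $g:=0$ on $K$. For $v>0$ put
$$
D_v:=\{g<v\},\qquad L_v:=\{g=v\}=\partial D_v ,
$$
and let $G_b$ be the Green function of $D_v$ with pole at $b$. For $f\in A(K)$, let $f^*$ be the continuous extension of $f$ to $\overline\C$ that is harmonic in $\Omega$. Let $h_v$ be the harmonic function in $D_v$ that equals $f^*$ on $L_v$. With $dA$ denoting area, define
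$$
\omega(f,v):=\|f-h_v\|_K+\sup_{b\in D_v}\Big(\int_{D_v}|\dbar h_v|^2\,G_b\,dA\Big)^{1/2}.
$$
If $K=\overline\D$, this is the radial modulus $\sup_{z\in\D}|f(z)-f(e^{-2v}z)|$.

\begin{theorem}\label{t4}
There are absolute constants $C_1,C_2$ such that for every $K$, every $f\in A(K)$ and every $n\ge1$,
$$
E_n(f,K)\le C_1\,\omega\Big(f,\frac1n\Big)\le\frac{C_2}{n}\sum_{k=0}^{n}E_k(f,K).
$$
In particular, for $0<\alpha<1$ we have $E_n(f,K)=O(n^{-\alpha})$ if and only if $\omega(f,1/n)=O(n^{-\alpha})$.
\end{theorem}

For the remaining exponent $\alpha=1$ we have only a less explicit description. Theorem \ref{t1} and the inequalities in the disc give $E_n(T\varphi,K)\le Cn^{-2}\|\varphi''\|_\D$ and $\|\widehat p\,''\|_\D\le n^2\|p\|_K$. By the standard argument \cite[Chap.~7]{DL}, $E_n(f,K)=O(1/n)$ is then equivalent to $\inf_\varphi(\|f-T\varphi\|_K+t^2\|\varphi''\|_\D)=O(t)$.

Finally, we return to piecewise analytic functions. Let $K=\Ll$ be any Jordan arc, and let $z_0\in\Ll$ be a point other than an endpoint. It divides $\Ll$ into closed subarcs $\Ll'$ and $\Ll''$. The map $\Psi$ extends continuously to the unit circle and takes the value $z_0$ at exactly two points $\tau_1,\tau_2$. Set
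$$
d(t):=\max\{|\Psi(e^s\tau_j)-z_0|:\ 0\le s\le t,\ j=1,2\}.
$$

\begin{theorem}\label{t5}
Let $f_1$, $f_2$ be analytic in neighborhoods of $\Ll'$, $\Ll''$, respectively, and let $f_1-f_2$ have a zero of exact order $m\ge1$ at $z_0$. Let $f=f_1$ on $\Ll'$ and $f=f_2$ on $\Ll''$. Then
$$
c'\,d(1/n)^m\le E_n(f,\Ll)\le c''\,d(1/n)^m,\qquad n\ge1,
$$
where $c',c''>0$ do not depend on $n$.
\end{theorem}

For quasi-smooth arcs the order of $E_n(f,\Ll)$ was found, in terms of the distance from $z_0$ to the level lines, in \cite[Theorem 5.2]{ABD} for $m=1$ and in \cite[Theorem 3]{Kr} for all $m$.

Our approximants are not obtained by summing the Faber series. We first approximate $f$ by bounded analytic functions in the domains $D_v$. We then pass to polynomials by a form of the Bernstein--Walsh theorem whose constant depends neither on $K$ nor on $v$ (Lemma \ref{l2}). Two ideas are borrowed from the theory of the corona problem. The proof of \eqref{uch} below is A.~Uchiyama's (see \cite[Appendix 3]{Ni}), and the use of Green's formula in Lemma \ref{l3} is T.~Wolff's (see \cite[Chap.~VIII]{Gar}).

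\section{Auxiliary results}

We write $a\preccurlyeq b$ if $a\le Cb$, and $a\asymp b$ if $a\preccurlyeq b\preccurlyeq a$. The constants are absolute unless we say otherwise.

By Koebe's one-quarter theorem,
\begin{equation}\label{koebe}
(|w|-1)|\Psi'(w)|\le4\dist(\Psi(w),K),\qquad |w|>1 .
\end{equation}
Integrating \eqref{gen}, we get for $z\in K$
\begin{equation}\label{ell}
\ell_z(w):=\log\frac{\Psi(w)-z}{\Psi'(\infty)w}=-\sum_{k=1}^\infty\frac{\Phi_k(z)}{k}\,w^{-k}.
\end{equation}
A.~Baernstein \cite{Ba} proved that if $S$ is univalent in $\D$, $S(0)=0$ and $S'(0)=1$, then $\log(S(\zeta)/\zeta)$ has BMOA norm bounded by an absolute constant. For $S(\zeta)=\Psi'(\infty)/(\Psi(1/\zeta)-z)$ this says that $\ell_z$ belongs to $H^2$ of the exterior disc and
\begin{equation}\label{bmo}
\int|\ell_z-\ell_z(w)|^2\,dm_w\preccurlyeq1,\qquad 1<|w|\le\infty,
\end{equation}
where $m_w$ is harmonic measure on the unit circle at $w$. Taking $w=\infty$ gives $\sum|\Phi_k(z)|^2k^{-2}\preccurlyeq1$. Hence the series $T\varphi$ converges uniformly on $K$ whenever $\varphi'\in H^2(\D)$, and
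\begin{equation}\label{Tcont}
\|T\varphi\|_K\preccurlyeq|\varphi(0)|+\|\varphi'\|_{H^2}.
\end{equation}
Since $\Phi_k(\Psi(w))=w^k+O(1/w)$, we have $\widehat{T\varphi}=\varphi$. If $F$ is analytic in some $D_v$, then Cauchy's formula and \eqref{gen} give $F=T\widehat F$ on $K$. For $f\in A(K)$ the function $f^*\circ\Psi$ is the Poisson integral of $f\circ\Psi$, so
\begin{equation}\label{ext}
f^*(\Psi(w))=\widehat f(1/\bar w)+f_-(w),\qquad|w|>1,
\end{equation}
where $f_-$ is analytic and $f_-(\infty)=0$.

For $s\ge0$ let $\mu_s$ be the image of $d\theta/2\pi$ under $\theta\mapsto\Psi(e^{s+i\theta})$. Then $\mu_s=\frac1{2\pi}\Delta\max(g,s)$. The measure $\mu_0$ is the equilibrium measure of $K$, and for $s>0$ we have $d\mu_s=\frac1{2\pi}|\nabla g||dz|$ on $L_s$. We put
$$
\|h\|_s:=\frac1{2\pi}\int_{L_s}|h||dz| .
$$

Fix $v>0$. For $b\in D_v$ let $\psi_b$ map $D_v$ conformally onto $\D$ with $\psi_b(b)=0$. Thus $G_b=-\log|\psi_b|$, and $d\nu_b:=\frac1{2\pi}|\psi_b'||dz|$ on $L_v$ is harmonic measure at $b$. The curve $L_v$ is analytic, so $\psi_b$ is conformal in a neighborhood of $\overline{D_v}$. We shall use Green's formula
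\begin{equation}\label{green}
\int u\,d\nu_b-u(b)=\frac1{2\pi}\int_{D_v}G_b\,\Delta u .
\end{equation}
We also need the two duality relations between $H^1$ and $H^\infty$ \cite[Chap.~IV, \S1]{Gar}, transplanted to $D_v$. If $\phi$ is continuous on $L_v$, then
\begin{align}
\sup_{\|F\|_{D_v}\le1}\Big|\frac1{2\pi i}\int_{L_v}F\phi\,dz\Big|&=\inf_\kappa\|\phi+\kappa\|_v,\label{dual1}\\
\inf_F\|\phi-F\|_{L^\infty(L_v)}&=\sup\Big\{\Big|\int\phi\kappa\,d\nu_b\Big|:\ \kappa(b)=0,\ \int|\kappa|\,d\nu_b=1\Big\}.\label{dual2}
\end{align}
Here $F$ runs over $H^\infty(D_v)$, and $\kappa$ over the functions analytic on $\overline{D_v}$.

\begin{lemma}\label{l1}
Let $\kappa$ be analytic on $\overline{D_v}$. For $b\in D_v$ and $0\le s<v$,
\begin{equation}\label{uch}
\int G_b\,d\mu_s\le v,\qquad\int|\kappa|G_b\,d\mu_s\le ev\int|\kappa|\,d\nu_b .
\end{equation}
For $b\in K$ and $0<s\le v/2$,
\begin{equation}\label{carl}
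\|\psi_b'/\psi_b\|_s\le\frac{2v}{s},\qquad\|\kappa\|_s\le\frac{2ev}{s}\|\kappa\|_v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:=\max(g,s)$. Formula \eqref{green} with $u=\gamma$ gives $\int G_b\,d\mu_s=v-\gamma(b)\le v$.

Every continuous subharmonic $\phi$ satisfies $\Delta e^\phi\ge e^\phi\Delta\phi$, as one sees by smoothing. We apply this to $\phi=\log|\kappa|+\gamma/v$ off the zeros of $\kappa$. It shows that the subharmonic function $u=|\kappa|e^{\gamma/v}$ satisfies $\frac1{2\pi}\Delta u\ge|\kappa|\mu_s/v$. Since $u=e|\kappa|$ on $L_v$, formula \eqref{green} gives the second inequality in \eqref{uch}.

Now let $b\in K$, $s\le v/2$ and $z\in L_s$. The function $\xi\mapsto\Psi(e^\xi\Phi(z))$ maps the disc $|\xi|<s$ into $D_v\setminus K$. Its derivative at $0$ has modulus $1/|\nabla g(z)|$. Its composition with $G_b$ is positive and harmonic, so Harnack's gradient estimate gives
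$$
|\psi_b'(z)|\le\Big|\frac{\psi_b'(z)}{\psi_b(z)}\Big|=|\nabla G_b(z)|\le\frac2s\,G_b(z)|\nabla g(z)| .
$$
Integrating over $L_s$ proves the first inequality in \eqref{carl}. For the second, write $\kappa=\kappa_0\psi_b'$. Then
$$
\|\kappa\|_s\le\frac2s\int|\kappa_0|G_b\,d\mu_s\le\frac{2ev}s\int|\kappa_0|\,d\nu_b=\frac{2ev}s\|\kappa\|_v .\qedhere
$$
\end{proof}

In the usual Bernstein--Walsh estimate the constant depends on $K$ and grows as the level line approaches $K$. The next lemma removes both dependences.

\begin{lemma}\label{l2}
For every $u>0$, $n\ge0$ and $F\in H^\infty(D_u)$,
$$
E_n(F,K)\preccurlyeq e^{-nu/2}\|F\|_{D_u}.
$$
\end{lemma}

\begin{proof}
Let $\eta$ be a complex measure on $K$ of total variation $1$ that annihilates $\Pn_n$. Put
$$
N(v):=\sup\Big\{\Big|\int F\,d\eta\Big|:\ F\in H^\infty(D_v),\ \|F\|_{D_v}\le1\Big\}\le1 .
$$
By the Hahn--Banach theorem it suffices to prove that $N(u)\preccurlyeq e^{-nu/2}$.

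The function $H(z):=\int(z-t)^{-1}d\eta(t)$ is analytic in $\Omega$ and is $O(z^{-n-2})$ at infinity. For $F\in H^\infty(D_v)$ we have $\int F\,d\eta=\frac1{2\pi i}\int_{L_v}FH\,dz$. So by \eqref{dual1},
\begin{equation}\label{Nv}
N(v)=\inf_\kappa\|H+\kappa\|_v .
\end{equation}
In particular,
\begin{equation}\label{Ninf}
N(v)\le\|H\|_v\le C(\eta,K)\,e^{-(n+1)v},\qquad v\ge1 .
\end{equation}
We claim that
\begin{equation}\label{step}
N(v/2)\le\frac{19}{\varepsilon}\,N(v)^{1/2-\varepsilon},\qquad v>0,\quad0<\varepsilon\le1/4 .
\end{equation}

Let $0<\delta\le1$. By \eqref{Nv} there is $h=H+\kappa$ with $\|h\|_v\le N(v)+\delta\le2$. We compare $h$ with
$$
h_0(z):=\int\frac{\psi_t'(z)}{\psi_t(z)}\,d\eta(t).
$$
The kernel differs from $(z-t)^{-1}$ by a function of $z$ that is analytic in a neighborhood of $\overline{D_v}$ independent of $t\in K$. Hence $h-h_0$ is analytic on $\overline{D_v}$. Moreover $\|h_0\|_v\le1$, so $\|h-h_0\|_v\le3$. Both inequalities \eqref{carl}, with $s=\varepsilon v$, now give
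$$
\|h\|_{\varepsilon v}\le\|h_0\|_{\varepsilon v}+\|h-h_0\|_{\varepsilon v}\le\frac{2+6e}{\varepsilon}\le\frac{19}\varepsilon .
$$
The number $\|h\|_t$ is the mean of $|h(\Psi(w))\Psi'(w)w|$ over $|w|=e^t$. By Hardy's convexity theorem, $\log\|h\|_t$ is convex for $0<t\le v$. Write $v/2=(1-\theta)\varepsilon v+\theta v$, where $\theta=(1/2-\varepsilon)/(1-\varepsilon)\ge1/2-\varepsilon$. Then \eqref{Nv} at the level $v/2$ yields
$$
N(v/2)\le\|h\|_{v/2}\le(19/\varepsilon)^{1-\theta}(N(v)+\delta)^\theta .
$$
Letting $\delta\to0$ and using $N(v)\le1$, we obtain \eqref{step}.

Apply \eqref{step} with $v=2^ju$ and $\varepsilon=2^{-j-2}$ for $j=1,\dots,J$. The exponent at the $j$-th step is $\frac12(1-2^{-j-1})$, and $\prod_{j\ge1}(1-2^{-j-1})\ge\frac12$. Therefore
$$
N(u)\le\prod_{j=1}^\infty\big(19\cdot2^{j+2}\big)^{2^{1-j}}\cdot N(2^Ju)^{2^{-J-1}} .
$$
The product is an absolute constant. By \eqref{Ninf}, the upper limit of the last factor as $J\to\infty$ is at most $e^{-(n+1)u/2}$.
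\end{proof}

We use Lemma \ref{l2} in the following form. Let $n\ge1$ and $v_j:=2^j/n$. Suppose that $U$ is a bounded function on $D_{v_J}$, and that there are $F_j\in H^\infty(D_{v_j})$ with $\|U-F_j\|_{D_{v_j}}\le\varepsilon_j$ for $0\le j\le J$. On $K$ we have
$$
U=(U-F_0)+\sum_{j<J}(F_j-F_{j+1})+F_J .
$$
Applying the lemma to each $F_j-F_{j+1}$ and to $F_J$, we get
\begin{equation}\label{tele}
E_n(U,K)\preccurlyeq\sum_{j=0}^J\varepsilon_j\,e^{-2^{j-2}}+e^{-2^{J-1}}\|U\|_{D_{v_J}} .
\end{equation}

For $f\in A(K)$ set
$$
\delta(f,v):=\inf_{F\in H^\infty(D_v)}\|f^*-F\|_{D_v}.
$$
This is a seminorm, and $\delta(f,v)\le\|f\|_K$.

\begin{lemma}\label{l3}
If $\varphi$ is a polynomial, then $\delta(T\varphi,v)\le15\,v\,\|\varphi'\|_\D$ for every $v>0$.
\end{lemma}

\begin{proof}
Let $f:=T\varphi$, and assume that $\|\varphi'\|_\D=1$. Take real parts in \eqref{ell} and compare Fourier coefficients. For $z\in K$ this gives
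$$
f(z)=\varphi(0)-\frac1\pi\int_0^{2\pi}\log|z-\Psi(e^{i\theta})|\,e^{i\theta}\varphi'(e^{i\theta})\,d\theta
=\varphi(0)+\int\log|z-t|\,d\sigma(t),
$$
where $\sigma$ is a complex measure of total mass $0$ with $|\sigma|\le2\mu_0$. The potential of $\mu_0$ is continuous, hence so is that of $\sigma$. The right side is thus continuous on $\overline\C$ and harmonic in $\Omega$, so it equals $f^*$ everywhere. Consequently
$$
\tfrac1{2\pi}\Delta f^*=\sigma,\qquad f^*\in W^{1,1}_{\rm loc}(\C).
$$
By \eqref{ext}, $|\dbar f^*|\le|\nabla g|$ in $\Omega$. Also $\dbar f^*=0$ almost everywhere on $K$. Indeed, $f$ is a polynomial, and the gradient of the Sobolev function $f^*-f$ vanishes almost everywhere on its zero set.

Fix $b\in D_v\setminus K$, and let $\kappa$ be as in \eqref{dual2}. Formula \eqref{green} for $u=f^*\kappa$ reads
\begin{equation}\label{wolff}
\int f^*\kappa\,d\nu_b=\int\kappa\,G_b\,d\sigma+\frac2\pi\int_{D_v\setminus K}\kappa'\,\dbar f^*\,G_b\,dA .
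\end{equation}
By \eqref{uch}, the first term on the right has modulus at most $2ev$. The coarea formula and \eqref{uch} give
$$
\int_{D_v\setminus K}|\kappa||\nabla g|^2G_b\,dA=2\pi\int_0^v\!\!\int|\kappa|G_b\,d\mu_s\,ds\le2\pi ev^2 .
$$
Formula \eqref{green} for $u=|\kappa|$ gives $\int_{D_v}|\kappa'|^2|\kappa|^{-1}G_b\,dA=2\pi$. By the Cauchy--Schwarz inequality, the second term in \eqref{wolff} has modulus at most $4\sqrt e\,v$.

Since $2e+4\sqrt e<13$, relation \eqref{dual2} provides $F\in H^\infty(D_v)$ with $|f^*-F|\le13v$ almost everywhere on $L_v$. Hence $\|h_v-F\|_{D_v}\le13v$. Finally, $|f^*(z)-h_v(z)|\le\int G_z\,d|\sigma|\le2v$ for $z\in D_v$, by \eqref{uch}.
\end{proof}

\section{Proof of Theorems 1 and 2}

Suppose first that $\varphi$ is a polynomial, and let $f:=T\varphi$. By Lemma \ref{l3} we may use \eqref{tele} with $U=f^*$ and $\varepsilon_j=16\cdot2^jn^{-1}\|\varphi'\|_\D$. Since $|f^*|\le\|f\|_K$ everywhere, letting $J\to\infty$ gives
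\begin{equation}\label{jack0}
E_n(T\varphi,K)\preccurlyeq n^{-1}\|\varphi'\|_\D .
\end{equation}
If $\varphi'$ is merely bounded, apply \eqref{jack0} to the primitives of the Fej\'er means of $\varphi'$, and pass to the limit by \eqref{Tcont}. Since $T\Pn_n=\Pn_n$, we may replace $\varphi$ by $\varphi-q$ with any $q\in\Pn_n$ without changing the left side of \eqref{jack0}. This proves \eqref{jack}.

Let $p\in\Pn_n$. The function $p(\Psi(e^{i\theta}))$ is bounded by $\|p\|_K$, and its Fourier coefficients $a_k$ vanish for $k>n$. Convolve it with the shifted Fej\'er kernel
$$
\sum_k(n-|k-n|)_+\,e^{ik\theta},
$$
whose modulus has mean $n$. The result is $\sum_{k=1}^nka_ke^{ik\theta}=e^{i\theta}\widehat p\,'(e^{i\theta})$. This proves \eqref{bern}, and Theorem \ref{t1}.

\medskip
We turn to Theorem \ref{t2}, allowing constants to depend on $\alpha$. Put
$$
M(f):=\sup_{n\ge1}n^\alpha E_n(f,K),\qquad M'(\varphi):=\sup_{n\ge1}n^{\alpha-1}E_{n-1}(\varphi',\D).
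$$
By \eqref{jack}, $M(T\varphi)\preccurlyeq M'(\varphi)$.

Conversely, let $M(f)<\infty$, and let $p_j$ be the polynomial of best approximation to $f$ from $\Pn_{2^j}$. Inequality \eqref{bern} gives
$$
\|\widehat p_{j+1}^{\,\prime}-\widehat p_j^{\,\prime}\|_\D\le4\cdot2^{j(1-\alpha)}M(f).
$$
Since $\alpha>1$, the polynomials $\widehat p_j$ converge to $\widehat f$ uniformly in $\D$ together with their derivatives. Summing from the index $j$ with $2^j\le n<2^{j+1}$, we get $M'(\widehat f)\preccurlyeq M(f)$. By \eqref{Tcont}, $T\widehat f=\lim p_j=f$.

For $K=\overline\D$ the operator $T$ is the identity, so the same two estimates give $M'(\varphi)\asymp\sup_{n\ge1} n^\alpha E_n(\varphi,\D)$. This proves the first part of the theorem.

Finally, suppose only that $\widehat f\in\Lambda_\alpha$, and let $f_0:=f-T\widehat f$. Then $\widehat f_0=0$. By \eqref{ext}, the continuous function $f_0^*$ is analytic off $\partial K$ and vanishes at infinity. Under the assumption on $\partial K$ it is zero, so $f=T\widehat f$. Rectifiable curves and arcs satisfy this assumption by Morera's theorem. \qed

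\section{Proof of Theorem 3}

We remove from a rectangle many discs with a large total diameter. Each disc is joined to the exterior by an opening of such a size that $g$ has about the same value at the centers of all discs in a given group. We write $z=x+iy$.

\medskip\noindent
\textbf{The domain.} For each reduced fraction $a/q\in[1/4,3/4]$ take the open disc of diameter $1/(4q^2)$ that touches the real axis from below at $a/q$. These are Ford discs, made smaller. They lie in the square $[0,1]\times[-1,0]$. Their closures are disjoint, because $|a/q-a'/q'|\ge1/(qq')$. The sum of their diameters is infinite.

For $m\ge1$ put $R_m:=m+4$, and choose finitely many of these discs with total diameter at least $R_m$. Scale the square and the chosen discs by a factor $l_m$, and translate them horizontally, to obtain a square $Q_m$. We arrange that the $Q_m$ are disjoint, lie in $\{x>0,\ |z|<1/2\}$ and accumulate only at $0$. We also take $l_m$ so small that the diameters of all the discs have a finite sum.

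Number the discs $B_1,B_2,\dots$. Let $B_j$ have diameter $\delta_j$ and touch the axis at $x_j$. If $I_m:=\{j:B_j\subset Q_m\}$, then
\begin{equation}\label{total}
\Sigma_m:=\frac1{R_m}\sum_{j\in I_m}\delta_j\ge l_m .
\end{equation}
For $j\in I_m$ let
$$
S_j:=\Big\{z:\ |x-x_j|<\frac{|y|}4,\ -\frac{\delta_j}2<y<-\frac{\delta_j}{R_m}\Big\}\subset B_j .
$$
Let $\lambda_m(z):=\delta_j/(R_my^2)$ on $S_j$, $j\in I_m$, and $\lambda_m:=0$ elsewhere. Define
$$
f_m(z):=\frac1\pi\int\frac{\lambda_m(\zeta)}{z-\zeta}\,dA(\zeta).
$$
This function is bounded and continuous on $\C$, and
\begin{equation}\label{mass}
\dbar f_m=\lambda_m,\qquad\int\lambda_m\,dA=\frac{\Sigma_m}2\log\frac{R_m}2 .
\end{equation}

Now choose $s_m>0$, and put $v_m:=R_ms_m$ and $\rho_j:=\sqrt{s_m\delta_j}$ for $j\in I_m$. Let $U_j$ be the open disc with center $x_j$ and radius $\rho_j$, and let $2U_j$ be the concentric disc of twice the radius. We take $s_m$ so small that for all $j\in I_m$:
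\begin{itemize}
\item[(i)] $\rho_j\le\delta_j/(4R_m)$, and $\overline{2U_j}$ meets neither the vertical sides of $Q_m$ nor any $\overline{B_k}$ with $k\ne j$;
\item[(ii)] $\rho_j\le2^{-j-4}|x_j-x_k|$ for all $k\ne j$;
\item[(iii)] $v_m\le(2+\|f_m\|_\C)^{-m}$.
\end{itemize}
Set
$$
K_0:=[-1,1]\times[-1,0],\qquad K:=K_0\setminus\bigcup_j(B_j\cup U_j).
$$
The boundary of $K$ is obtained from $\partial K_0$ by replacing disjoint segments with disjoint arcs of finite total length. So $K$ is a closed Jordan domain with rectifiable boundary. Each $f_m$ is analytic in a neighborhood of $K$.

\medskip\noindent
\textbf{The Green function.} We claim that for $j\in I_m$
\begin{equation}\label{gP}
g(z)\asymp s_mP_j(z),\quad z\in B_j\setminus2U_j,\qquad\text{where }P_j(z):=\frac{\delta_j|y|}{|z-x_j|^2}-1 .
\end{equation}

Since $K\subset K_0$, we have $g\succcurlyeq y$ for $|z|<3/4$, $y>0$. By Harnack's inequality in $U_j\subset\Omega$, it follows that $g\succcurlyeq\rho_j$ for $|z-x_j|\le\rho_j/2$.

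For an upper bound, consider
$$
u_k(z):=\operatorname{Re}\sqrt{\rho_k^2-(z-x_k)^2}-|y|,\qquad W:=|y|+2\sum_ku_k ,
$$
with the principal branch of the root. In each of the half-planes $\pm y>0$, $u_k$ is the Poisson integral of $(\rho_k^2-(x-x_k)^2)_+^{1/2}$. Hence $0\le u_k\le\rho_k$, and $u_k(z)\le2\rho_k^2|y|/|z-x_k|^2$ outside $2U_k$. By (ii), $2\sum_{k\ne j}u_k\le|y|$ in $U_j$. Thus
$$
W(z)\le2\operatorname{Re}\sqrt{\rho_j^2-(z-x_j)^2}\le3\rho_j,\qquad z\in U_j .
$$
The first inequality is an equality on the real diameter of $U_j$, and its right side is harmonic in $U_j$. Since $W$ is harmonic off the real axis, it is therefore superharmonic in $\Omega\cap\{|z|<3/4\}$.

The set $K$ contains the half-ring $\{1/2\le|z|\le1,\ y\le0\}$, so $g\preccurlyeq|y|\le W$ on the circle $|z|=3/4$. By the maximum principle, $g\preccurlyeq W$ inside this circle. In particular $g\preccurlyeq\rho_j$ in $U_j$.

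The function $g$ is harmonic in $B_j$ and vanishes on $\partial B_j\setminus U_j$. The two bounds just proved give $\int_{\partial B_j}g\,|dz|\asymp\rho_j^2$. For $z\in B_j\setminus2U_j$ and $t\in\partial B_j\cap U_j$, the Poisson kernel of $B_j$ is comparable to $P_j(z)/\delta_j$. This proves \eqref{gP}.

\medskip\noindent
\textbf{The smoothness of $\widehat f_m$.} On $S_j$, $j\in I_m$, estimate \eqref{gP} gives $g\asymp s_m\delta_j/|y|\le v_m$. Also $\dist(z,K)\le2|y|$ there. By \eqref{koebe},
$$
|\nabla g|\succcurlyeq s_m\delta_j/y^2=v_m\lambda_m\quad\text{on }S_j .
$$
Consequently the function $\lambda_m^*:=(\lambda_m\circ\Psi)\,\overline{\Psi'}$ satisfies
\begin{equation}\label{band}
|\lambda_m^*|\preccurlyeq1/v_m,\qquad\operatorname{supp}\lambda_m^*\subset\{1<|\xi|<1+Cv_m\}.
\end{equation}
From \eqref{gen} and a change of variables,
$$
\widehat f_m(w)=\frac1\pi\int\frac{\lambda_m^*(\xi)}{w-\xi}\,dA(\xi).
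$$
With $t:=1-|w|$, we obtain from \eqref{band} that for $0<\alpha\le1$
\begin{equation}\label{smooth}
|\widehat f_m^{\,\prime\prime}(w)|\preccurlyeq\min\Big(\frac1{v_mt},\frac1{t^2}\Big)\le v_m^{-\alpha}\,t^{\alpha-2}.
\end{equation}

\medskip\noindent
\textbf{The lower bound.} Let $n=n_m:=[1/v_m]$, $p\in\Pn_n$ and $E:=\|f_m-p\|_K$. The function $u(w):=w^{-n}(f_m-p)(\Psi(w))$ is bounded in $|w|>1$ and satisfies $\dbar u=w^{-n}\lambda_m^*$. The same equation is solved by
$$
u_0(w):=\frac1\pi\int\frac{|\xi|^2-1}{\bar\xi w-1}\cdot\frac{\xi^{-n}\lambda_m^*(\xi)}{w-\xi}\,dA(\xi),
$$
because the first factor is analytic in $|w|>1$ and equals $1$ at $w=\xi$. We have $|\bar\xi w-1|\ge\max(|w-\xi|,|\xi|-1)$, so on the support of $\lambda_m^*$ the modulus of this factor is $\preccurlyeq\min(1,v_m/|w-\xi|)$. Together with \eqref{band} this gives $|u_0|\preccurlyeq1$. The maximum principle for the analytic function $u-u_0$ now yields
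\begin{equation}\label{growth}
|f_m-p|\preccurlyeq(E+1)e^{ng}\quad\text{in }\C .
\end{equation}

For $j\in I_m$ let $B_j'\subset B_j$ be the disc of diameter $\delta_j/R_m$ that touches the axis at $x_j$. On $B_j\setminus B_j'$ we have $P_j\le R_m$. Put
$$
V:=Q_m\setminus\bigcup_{j\in I_m}(B_j'\cup2U_j).
$$
This set contains the support of $\lambda_m$. Each point of $\partial V$ lies in $K$ or in one of the sets $B_j\setminus(B_j'\cup2U_j)$, $j\in I_m$. So \eqref{gP} gives $g\preccurlyeq v_m$ on $\partial V$. By (i) and \eqref{total}, the length of $\partial V$ is $\preccurlyeq\Sigma_m$. From \eqref{mass}, the Cauchy--Green formula and \eqref{growth},
$$
\Sigma_m\log\frac{R_m}2=\Big|\int_{\partial V}(f_m-p)\,dz\Big|\preccurlyeq(E+1)\Sigma_m .
$$
Hence $E_{n_m}(f_m,K)\to\infty$ as $m\to\infty$.

Fix $0<\alpha\le1$. The functions $f\in A(K)$ with $\widehat f\in\Lambda_\alpha$ form a Banach space with the norm
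$$
\|f\|_K+\sup_{w\in\D}(1-|w|)^{2-\alpha}|\widehat f\,''(w)| .
$$
By (iii) and \eqref{smooth}, the sequence $v_m^\alpha f_m$ is bounded in this space. On the other hand, $n_m^\alpha E_{n_m}(v_m^\alpha f_m,K)\to\infty$. So the continuous seminorms $f\mapsto n^\alpha E_n(f,K)$ are not uniformly bounded. By the Banach--Steinhaus theorem they are unbounded on some element of the space. \qed

\section{Proof of Theorem 4}

We first check that
\begin{equation}\label{equiv}
\omega(f,v)\asymp\delta(f,v).
\end{equation}
The maximum principle in $D_v\setminus K$ gives $\|f^*-h_v\|_{D_v}=\|f-h_v\|_K$. The maximum principle in $D_v$ gives $\|h_v-F\|_{D_v}\le\|f^*-F\|_{D_v}$ for all $F\in H^\infty(D_v)$. Hence
$$
\delta(f,v)\asymp\|f-h_v\|_K+\inf_{F\in H^\infty(D_v)}\|h_v-F\|_{D_v}.
$$
Transplant $h_v$ to $\D$. By \eqref{dual2} and Fefferman's duality theorem, the last infimum is comparable to the BMO norm of the anti-analytic part of $h_v$. That norm is comparable to the second term in the definition of $\omega(f,v)$; see \cite[Chap.~VI, \S\S3--4]{Gar}. This proves \eqref{equiv}.

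Let $v:=1/n$, and let $F\in H^\infty(D_v)$ satisfy $\|f^*-F\|_{D_v}\le\delta$. The function $u:=(F-f^*)\circ\Psi$ is harmonic and bounded by $\delta$ in $1<|w|<e^v$. So $|\nabla u|\preccurlyeq\delta/v$ on $|w|=e^{v/2}$. By \eqref{ext}, $\dbar u=\bar w^{-2}\widehat f\,'(1/\bar w)$, and therefore
$$
|\widehat f\,'(w)|\preccurlyeq\delta/v,\qquad|w|\le e^{-v/2}.
$$
On the circle $|w|=e^{v/2}$ we have $1/\bar w=e^{-v}w$. There $u(w)$ is the sum of $\widehat F(w)-\widehat f(e^{-v}w)$ and a series of negative powers of $w$. Thus for $|\zeta|\le1$
$$
\big|\widehat F'(\zeta)-e^{-v}\widehat f\,'(e^{-v}\zeta)\big|
=\Big|\frac1{2\pi i}\int_{|w|=e^{v/2}}\frac{u(w)\,dw}{(w-\zeta)^2}\Big|\preccurlyeq\frac\delta v .
$$
It follows that $\|\widehat F'\|_\D\preccurlyeq n\delta$. Since $F=T\widehat F$ on $K$, Theorem \ref{t1} gives
$$
E_n(f,K)\le\delta+E_n(F,K)\preccurlyeq\delta .
$$
This proves the first inequality.

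For the second, let $p_k$ be the polynomial of best approximation to $f$ from $\Pn_k$, and let $2^J\le n<2^{J+1}$. Lemma \ref{l3} and \eqref{bern} give
\begin{align*}
\delta(f,1/n)&\le E_{2^J}(f,K)+\frac{15}n\|\widehat p_{2^J}^{\,\prime}\|_\D\\
&\le E_{2^J}(f,K)+\frac{15}n\sum_{j=0}^J2^j\,\|p_{2^j}-p_{[2^{j-1}]}\|_K\preccurlyeq\frac1n\sum_{k=0}^nE_k(f,K),
\end{align*}
where the last step uses the monotonicity of $E_k(f,K)$. \qed

\section{Proof of Theorem 5}

In this section constants may depend on $\Ll$, $z_0$ and $f$. Put $d_j(s):=|\Psi(e^s\tau_j)-z_0|$. By \eqref{koebe}, $|(\log d_j)'(s)|\le8/s$ for $0<s\le1$. Hence
\begin{equation}\label{doub}
(s/t)^8\le\frac{d_j(s)}{d_j(t)}\le(t/s)^8,\qquad d(t)\le(t/s)^8d(s),\qquad0<s<t\le1 .
\end{equation}
The points $\tau_1,\tau_2$ divide the unit circle into two arcs $\gamma'$ and $\gamma''$, which $\Psi$ maps onto $\Ll'$ and $\Ll''$.

\medskip\noindent
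\textbf{The upper bound.} Here we use only that $|f_1-f_2|\preccurlyeq|z-z_0|^m$ near $z_0$. The crosscut
$$
\Gamma_v:=\{\Psi(e^s\tau_j):\ 0\le s<v,\ j=1,2\}
$$
lies in the disc $|z-z_0|\le d(v)$. It divides $D_v$ into two domains, $D_v'\supset\Ll'\setminus\{z_0\}$ and $D_v''\supset\Ll''\setminus\{z_0\}$. As $v\to0$ their closures shrink to $\Ll'$ and $\Ll''$. Fix $\bar v\le1$ so small that $f_1$ is analytic on $\overline{D_{\bar v}'}$, $f_2$ is analytic on $\overline{D_{\bar v}''}$, and both are analytic for $|z-z_0|\le3d(\bar v)$. Let $U:=f_1$ on $D_{\bar v}'\cup\Gamma_{\bar v}$ and $U:=f_2$ on $D_{\bar v}''$.

For $v\le\bar v$ choose a smooth function $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\preccurlyeq1/d(v)$, equal to $1$ for $|z-z_0|\le2d(v)$ and to $0$ for $|z-z_0|\ge3d(v)$. The function $u:=U+\chi\,(f_1-U)$ is smooth in $D_v$, since it equals $f_1$ near $\Gamma_v$. It satisfies
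$$
|u-U|\preccurlyeq d(v)^m,\qquad|\dbar u|\preccurlyeq d(v)^{m-1},
$$
and $\dbar u=0$ for $|z-z_0|\ge3d(v)$. Therefore
$$
F(z):=u(z)-\frac1\pi\int_{D_v}\frac{\dbar u(\zeta)}{z-\zeta}\,dA(\zeta)
$$
is analytic in $D_v$, and $\|U-F\|_{D_v}\preccurlyeq d(v)^m$.

For large $n$ apply \eqref{tele}, taking the largest $J$ with $2^J/n\le\bar v$. By \eqref{doub},
$$
E_n(f,\Ll)\preccurlyeq d(1/n)^m\sum_{j\ge0}2^{8mj}e^{-2^{j-2}}+e^{-n\bar v/4}\preccurlyeq d(1/n)^m .
$$

\medskip\noindent
\textbf{The lower bound.} Let $f_0:=0$ on $\Ll'$ and $f_0:=(z-z_0)^m$ on $\Ll''$. For a suitable $c\ne0$, the two pieces of $f-cf_0$ agree at $z_0$ to order at least $m+1$. By the upper bound, $E_n(f-cf_0,\Ll)=o(d(1/n)^m)$. Since $f$ is not a polynomial, it is enough to prove the lower bound for $f_0$ and large $n$.

Let $n\ge m$, and let $p\in\Pn_n$ satisfy $\|f_0-p\|_\Ll=E:=E_n(f_0,\Ll)$. Put
$$
X:=(\Psi-z_0)^m,\qquad A_1:=p\circ\Psi,\qquad A_2:=A_1-X .
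$$
Fix $j\in\{1,2\}$, and let $w_n:=e^{1/n}\tau_j$ and $M:=|X(w_n)|=d_j(1/n)^m$. We claim that $E\succcurlyeq M$. In proving this we may assume that $E\le M$.

For large $n$, both $\gamma'$ and $\gamma''$ have $m_{w_n}$-measure at least $1/3$. On the unit circle,
$$
\log(|X|/M)=m\big(\operatorname{Re}\ell_{z_0}-\operatorname{Re}\ell_{z_0}(w_n)-1/n\big).
$$
So \eqref{bmo} gives $\int\log(1+|X|/M)\,dm_{w_n}\le C$. We have $|A_1|\le E$ on $\gamma'$ and $|A_1|\le M+|X|$ on $\gamma''$. The function $\log|w^{-n}A_1(w)|$ is subharmonic in $1<|w|\le\infty$. Hence
$$
\log\frac{|A_1(w_n)|}{M}\le1+\frac13\log\frac EM+C .
$$
The same estimate holds for $A_2$, with $\gamma'$ and $\gamma''$ interchanged. Therefore
$$
M\le|A_1(w_n)|+|A_2(w_n)|\preccurlyeq M(E/M)^{1/3},
$$
which proves the claim.

Finally, for all $k\ge n$ we get $E_n(f_0,\Ll)\ge E_k(f_0,\Ll)\succcurlyeq d_j(1/k)^m$. By \eqref{doub}, the supremum of $d_j(1/k)$ over $k\ge n$ and $j=1,2$ is comparable to $d(1/n)$. Hence $E_n(f_0,\Ll)\succcurlyeq d(1/n)^m$. \qed

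\end{document}
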